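\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\res}{res}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bt}{\mathbf t}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Classification of finite-variable reductions\\ of the dispersionless DKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solutions of the dispersionless DKP hierarchy that depend on the times through finitely many variables. Without assuming that Riemann invariants exist, we prove that every such solution is governed, on a dense open set, by elliptic L\"owner equations, or by their rational limit if the underlying curve is singular. For smooth curves and holomorphic data the classification covers all points, including those where driving functions collide. Germs of reductions correspond bijectively to finite collections of periodic germs of conformal maps of a torus, and all their solutions of maximal rank are given by one hodograph formula with Cauchy integrals. The results extend to the multi-component hierarchy.
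\end{abstract}

\tableofcontents

\section{Introduction}

The DKP hierarchy, or Pfaff lattice, goes back to Jimbo and Miwa \cite{JM}. Its dispersionless limit (dDKP) is due to Takasaki \cite{Tak}, who noticed that it contains an elliptic curve. Akhmedova and Zabrodin \cite{AZ} uniformized this curve and wrote the hierarchy as
\begin{equation}\label{ell}
(z_1^{-1}-z_2^{-1})\,e^{\nabla(z_1)\nabla(z_2)F}
=\frac{\theta_1(u(z_1)-u(z_2)|\tau)}{\theta_4(u(z_1)-u(z_2)|\tau)},
\end{equation}
where both $\tau$ and the series $u(z)$ depend on the times. Their main result is that the elliptic L\"owner (Goluzin--Komatu) equation is a sufficient condition for a one-variable reduction. They asked for necessary conditions, for the multi-variable theory and for the geometric meaning of the reductions.

Akhmedova, Takebe and Zabrodin \cite{ATZ1,ATZ2} then proved that a compatible system of $N$ elliptic L\"owner equations yields an $N$-variable reduction. They derived the elliptic Gibbons--Tsarev equations and reduced the time dependence to Tsarev's linear system \cite{Tsarev}. These are again sufficient conditions, and the diagonal form of the reduction is assumed from the start. To our knowledge the converse has remained open.

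This paper has three aims.

First, we prove the converse for every $N$, with no diagonalizability assumption (Theorem~\ref{th1}). We also find all solutions of the functional relation left unsolved in \cite{AZ} (Corollary~\ref{cor}). One family of reductions, independent of the time $t_0$, has to be added to those of \cite{AZ,ATZ1}.

Second, we construct all holomorphic reductions, also near the points where the L\"owner form breaks down (Theorem~\ref{th2}). Each of them is obtained by gluing into a torus several discs that carry versal deformations of the singularities $x^{m+1}$. The complete invariant is a collection of periodic germs of conformal maps. At a generic point these are $N$ involutions.

Third, we write down all solutions of maximal rank of each holomorphic reduction (Theorem~\ref{th3}). The formula involves Cauchy integrals of arbitrary functions, and no auxiliary linear system remains to be solved.

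Several ingredients have precedents. For the dispersionless KP hierarchy, the diagonal form of reductions and their relation to the L\"owner equation were found by Gibbons and Tsarev \cite{GT1,GT2}; see also \cite{FM}. Its reductions attached to regular non-semisimple $F$-manifolds were recently excluded in \cite{ALPG}. Associative algebras were extracted from dispersionless Hirota equations in \cite{BMRWZ}. The gluing is a variation of Schiffer type. Gibbons--Tsarev systems were related to deformations of complex structures in \cite{Od}, and the links of $F$-manifolds with unfoldings and with reductions are developed in \cite{Hert} and \cite{LPR} respectively. Hodograph formulas with contour integrals, the string equation and the residue formula come from Krichever's work on Whitham equations \cite{Kr1,Kr2}; see also \cite{GMM}.

\section{The dispersionless DKP hierarchy}

\subsection{Algebraic formulation}

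The times are $\bt=(t_0,t_1,\dots)$, with finitely many $t_a$ non-zero. A set of times is called open, and a function on it regular, if this is so on the space of the first $n$ times for every $n$. In the \emph{holomorphic setting} ``regular'' means holomorphic. In the \emph{real setting} the times and $F$ are real, auxiliary quantities may be complex, and ``regular'' means $C^\infty$. All statements are local.

Put $\p_a=\p/\p t_a$, $F_{ab}=\p_a\p_bF$, $\epsilon_0(z)=1$, $\epsilon_k(z)=z^{-k}/k$ for $k\ge1$, and
\[
\nabla(z)=\p_0+D(z)=\sum_{a\ge0}\epsilon_a(z)\p_a,\quad
p(z)=z-\p_1\nabla(z)F,\quad w(z)=z^2e^{-2\p_0\nabla(z)F}.
\]
With $R=e^{F_{00}}$, the hierarchy consists of the identities of formal series
\begin{align}
e^{D(z_1)D(z_2)F}\Bigl(1-\frac1{w(z_1)w(z_2)}\Bigr)&=\frac{p(z_1)-p(z_2)}{z_1-z_2},\label{H1}\\
R^2e^{-D(z_1)D(z_2)F}\,\frac{w(z_1)-w(z_2)}{z_1-z_2}&=p(z_1)+p(z_2).\label{H2}
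\end{align}
They imply $p^2=R^2(w+w^{-1})+V$, where $V=F_{02}-2F_{11}-F_{01}^2$ \cite{Tak}. This curve is smooth if $V^2\ne4R^4$, which we assume until Section~\ref{degen}.

\subsection{Elliptic formulation}

For a smooth curve one can define $\tau$ locally by $-V/R^2=k+k^{-1}$, $k=\theta_2^2(0|\tau)/\theta_3^2(0|\tau)$. By \cite{AZ}, equations \eqref{H1}, \eqref{H2} then take the form \eqref{ell}, with a formal series $u(z)=\sum_{k\ge1}c_kz^{-k}$, $c_1\ne0$.

Let $\cP$ be the \emph{phase space} with coordinates $\tau,c_1,c_2,\dots$. Put $S(u)=\log\bigl(\theta_1(u|\tau)/\theta_4(u|\tau)\bigr)$ and define functions $f_{ab}=f_{ba}$ on $\cP$ by
\[
S(u(z_1)-u(z_2))-\log(z_1^{-1}-z_2^{-1})=\sum_{a,b}\epsilon_a(z_1)\epsilon_b(z_2)f_{ab}.
\]
Each $f_{ab}$ involves finitely many coordinates, and \eqref{ell} says that $F_{ab}=f_{ab}$. By the Poincar\'e lemma, a map from the times to $\cP$ comes from some $F$ if and only if $\p_cf_{ab}$ is symmetric in $a,b,c$. We call such a map a \emph{solution}.

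We use the notation
\[
\kappa=\frac{\tau}{4\pi i},\qquad \Gamma=\ZZ+\tfrac\tau2\ZZ,\qquad \cE=\CC/\Gamma,\qquad
\zeta(u)=\p_u\log\theta_1(u|\tfrac\tau2),
\]
and $K(u,v)=\zeta(v-u)-\zeta(v)$. A prime is the derivative along the torus. The key identity of \cite{AZ} can be written as
\begin{equation}\label{key}
\p_\kappa S(u_1-u_2)+S'(u_1-u_2)\bigl(K(u_1,v)-K(u_2,v)\bigr)=S'(v-u_1)S'(v-u_2).
\end{equation}
A short proof is given in the appendix.

\subsection{Covectors as elliptic functions}

Fix a point of $\cP$. Let $\cA$ be the ring of $\Gamma$-periodic meromorphic functions with poles only in $\Gamma$. Let $\cB$ be the $\cA$-module of meromorphic functions with poles only in $\Gamma$ such that $\phi(v+1)=\phi(v)$ and $\phi(v+\frac\tau2)=-\phi(v)$. Define $e_k\in\cA$ and $\phi_a\in\cB$ by $e_0=1$ and
\[
K(u(z),v)=\sum_{k\ge1}e_k(v)z^{-k},\qquad S'(v-u(z))=\sum_{a\ge0}\epsilon_a(z)\phi_a(v).
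\]
The poles of $e_k$ ($k\ge1$) and of $\phi_a$ at $0$ have exact orders $k+1$ and $a+1$. An element of $\cA$ with at most a simple pole is constant, and an element of $\cB$ without poles is zero. Hence the $e_k$ are a basis of $\cA$ and the $\phi_a$ are a basis of $\cB$.

To $f\in\cA$ we attach a covector $\av f$ on $\cP$, linear in $f$, by
\begin{equation}\label{def}
\av1=d\kappa,\qquad \av{K(u(z),\cdot)}=du(z),
\end{equation}
that is, $\av{e_k}=dc_k$ for $k\ge1$.

\begin{lemma}\label{l1}
We have $df_{ab}=\av{\phi_a\phi_b}$. The products $\phi_a\phi_b$ span $\cA$.
\end{lemma}

\begin{proof}
For the first claim, put $u_1=u(z_1)$, $u_2=u(z_2)$ in \eqref{key} and apply $\av\cdot$ in the variable $v$. The span of the products is an ideal of $\cA$. It contains the squares of $\phi_0=S'$ and $\phi_1=-c_1S''$, which have no common zero, so it equals $\cA$.
\end{proof}

Since $\cB$ is an $\cA$-module without common zeros, its elements have arbitrary finite jets at any finite set of points of $\cE\setminus\{0\}$.

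\section{Finite-variable reductions}

In this section we work in either setting.

\subsection{The consistency condition}

By a \emph{submanifold} of $\cP$ we mean a finite-dimensional manifold $M$ with regular functions $\tau(\lambda),c_k(\lambda)$, $\lambda\in M$, whose differentials span the cotangent space at each point. In the real setting this space is complexified. Let $N=\dim M\geq1$. We call $M$ an \emph{$N$-variable reduction} if through each point of a dense subset there passes a solution $\lambda(\bt)\in M$ whose differential has rank $N$ at that point.

This covers every non-constant solution that depends on the times through finitely many variables. Indeed, the rank of such a solution is locally constant on a dense open set. There, by the constant rank theorem, its image is locally a reduction or a point.

Let $I_\lambda\subset\cA$ be the space of those $f$ for which $\av f$ vanishes on $T_\lambda M$. It has codimension $N$. We call $M$ \emph{consistent} if $I_\lambda$ is an ideal for every $\lambda$.

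\begin{proposition}\label{p1}
Every reduction is consistent.
\end{proposition}

\begin{proof}
Take a solution and fix $\bt$. For $\phi=\sum s_a\phi_a\in\cB$, let $\ell_\phi(f)$ be the value of $\av f$ on the derivative of the solution along $\sum s_a\p_a$. By Lemma~\ref{l1}, $\ell_\phi(\psi\chi)$ is symmetric in $\phi,\psi,\chi\in\cB$. For $f\in\cA$ we therefore have
\[
\ell_{f\phi}(\psi\chi)=\ell_\chi(f\phi\,\psi)=\ell_\phi(f\psi\,\chi).
\]
The products $\psi\chi$ span $\cA$, so $\ell_{f\phi}(g)=\ell_\phi(fg)$ for all $g\in\cA$. At a point of rank $N$ the space $I_\lambda$ is the common kernel of all $\ell_\phi$, and the last identity shows that it is an ideal.

Near any point of $M$, choose $h_1,\dots,h_N$ among the $e_k$ so that the forms $\av{h_k}$ are a coframe. Then $I_\lambda$ is spanned by the functions
\begin{equation}\label{span}
\tilde e_n=e_n-\sum_kb_{nk}(\lambda)h_k
\end{equation}
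with regular $b_{nk}$. It is an ideal exactly when $\av{e_m\tilde e_n}=0$ on $T_\lambda M$ for all $m,n$. These conditions are closed, so they hold everywhere.
\end{proof}

Let $M$ be consistent. Since $\cA$ is the coordinate ring of the smooth affine curve $\cE\setminus\{0\}$, the ideal $I_\lambda$ consists of the functions vanishing on an effective divisor $\Delta_\lambda$ of degree $N$. Fix $\lambda_0$ and write $\Delta_{\lambda_0}=\sum_jm_j[v_j]$, with $v_j\in\CC$ distinct modulo $\Gamma$. From now on all forms are restricted to $M$.

\begin{lemma}\label{l2}
For $\lambda$ near $\lambda_0$, the divisor $\Delta_\lambda$ is the zero divisor of monic polynomials $P_j(v,\lambda)$, regular in $\lambda$, with $P_j(v,\lambda_0)=(v-v_j)^{m_j}$. Moreover,
\begin{equation}\label{resform}
\av f=\sum_j\res_{P_j=0}\frac{f(v)\beta_j(v)}{P_j(v)}\,dv,
\end{equation}
where $\beta_j$ is a polynomial in $v$ of degree less than $m_j$. The $N$ coefficients of the $\beta_j$ are regular $1$-forms that make up a coframe on $M$.
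\end{lemma}

The proof is in the appendix. Formula \eqref{resform} defines $\av f$ for every $f$ holomorphic near the zeros of the $P_j$. In particular, $\Theta(u)=\av{K(u,\cdot)}$ is a $1$-form on $M$ depending meromorphically on $u$. Its poles lie on $\Delta_\lambda$, and
\begin{gather}
\Theta(0)=0,\qquad\Theta(u+1)=\Theta(u),\qquad \Theta(u+\tfrac\tau2)=\Theta(u)+\tfrac12d\tau,\label{per}\\
\Theta(u)=-\beta_j(u)/P_j(u)+\text{(holomorphic)}\quad\text{near }v_j.\label{polar}
\end{gather}
By \eqref{def}, $du(z)=\Theta(u(z))$. Applying $d$ gives
\begin{equation}\label{flat}
d_\lambda\Theta+\Theta\wedge\Theta'=0,
\end{equation}
where $d_\lambda$ is the differential along $M$ at fixed $u$. This holds first for the Taylor series at $u=0$, and then for all $u$ by analytic continuation.

\subsection{Necessity of the elliptic L\"owner equations}

\begin{theorem}\label{th1}
Let $M$ be an $N$-variable reduction. Near every point of a dense open subset of $M$ there are coordinates $\lambda_1,\dots,\lambda_N$ and regular functions $\xi_1,\dots,\xi_N$, distinct and non-zero modulo $\Gamma$, such that $\p_{\lambda_j}\tau\neq0$ and
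\begin{equation}\label{Low}
4\pi i\,\p_{\lambda_j}u(z)=\bigl(-\zeta(u(z)+\xi_j)+\zeta(\xi_j)\bigr)\p_{\lambda_j}\tau .
\end{equation}
For $j\ne k$ the elliptic Gibbons--Tsarev equations hold:
\begin{equation}\label{GT}
\begin{aligned}
4\pi i\,\p_{\lambda_k}\xi_j&=\bigl(\zeta(\xi_k-\xi_j)-\zeta(\xi_k)\bigr)\p_{\lambda_k}\tau,\\
2\pi i\,\p_{\lambda_j}\p_{\lambda_k}\tau&=-\zeta'(\xi_j-\xi_k)\,\p_{\lambda_j}\tau\,\p_{\lambda_k}\tau.
\end{aligned}
\end{equation}
A regular map $\lambda(\bt)$ is a solution if and only if
\begin{equation}\label{hydro}
\phi_a(-\xi_j)\,\p_b\lambda_j=\phi_b(-\xi_j)\,\p_a\lambda_j\qquad\text{for all }a,b,j.
\end{equation}
In the real setting the $\lambda_j$ are real or come in complex conjugate pairs.
\end{theorem}

\begin{proof}
The number of distinct points of $\Delta_\lambda$ is lower semicontinuous, hence locally constant on a dense open set. There $P_j=(v-v_j(\lambda))^{m_j}$ with regular $v_j$. Fix $j$, put $m=m_j$ and $q=u-v_j(\lambda)$, and expand
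\[
\alpha:=\Theta-dv_j=\sum_{k\ge-m}\alpha_kq^k .
\]
By \eqref{polar} and Lemma~\ref{l2}, the forms $\alpha_{-m},\dots,\alpha_{-1}$ are linearly independent. Equation \eqref{flat} expresses the integrability of the form $du-\Theta=dq-\alpha$, so it can be written as
\begin{equation}\label{Laurent}
\sum_kq^k\,d\alpha_k+\sum_{k<l}(l-k)\,q^{k+l-1}\alpha_k\wedge\alpha_l=0 .
\end{equation}
The coefficient of $q^{-2m}$ gives $\alpha_{-m}\wedge\alpha_{1-m}=0$. For $m\ge2$ this contradicts linear independence. Thus all $m_j$ equal $1$, and $\av f=\sum_jf(v_j)\beta_j$. The coefficients of $q^{-2}$ and $q^{-1}$ now give
\begin{equation}\label{two}
\alpha_{-1}\wedge\alpha_0=0,\qquad d\alpha_{-1}+2\alpha_{-1}\wedge\alpha_1=0 .
\end{equation}
Since $\alpha_{-1}=-\beta_j$, we get $\beta_j\wedge d\beta_j=0$. In the holomorphic setting the Frobenius theorem yields $\beta_j=g_j\,d\lambda_j$ with $g_j\neq0$, and the $\lambda_j$ are coordinates.

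In the real setting, consider for a complex tangent vector $X$ the matrix
\[
Xf_{ab}=\sum_j\beta_j(X)\,\phi_a(v_j)\phi_b(v_j).
\]
The $N$ sequences $(\phi_a(v_j))_{a\ge0}$ are linearly independent. Hence this matrix has rank one exactly when $X$ is a non-zero multiple of a vector of the frame dual to the $\beta_j$. As the forms $df_{ab}$ are real, complex conjugation permutes the lines $\CC\beta_j$. To a line fixed by conjugation we apply the real Frobenius theorem. To a conjugate pair we apply Nirenberg's theorem \cite{Nir}: a smooth complex $1$-form $\beta$ with $\beta\wedge d\beta=0$ and $\beta\wedge\bar\beta\ne0$ is locally of the form $g\,d\lambda$.

From $\av1=d\kappa$ we find $g_j=\p_{\lambda_j}\kappa$. With $\xi_j=-v_j$, the relation $du(z)=\Theta(u(z))$ is \eqref{Low}. Modulo $d\lambda_j$ we have
\[
\alpha_0=\sum_{k\ne j}K(v_j,v_k)\beta_k-dv_j,\qquad \alpha_1=-\sum_{k\ne j}\zeta'(v_k-v_j)\beta_k,
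\]
so \eqref{two} is \eqref{GT}. Finally, $\p_cf_{ab}=\sum_jg_j\,\p_c\lambda_j\,\phi_a(v_j)\phi_b(v_j)$. By the linear independence just mentioned, this is symmetric if and only if \eqref{hydro} holds.
\end{proof}

If $S'(\xi_j)\ne0$, then \eqref{hydro} is the equation
\begin{equation}\label{old}
\nabla(z)\lambda_j=\frac{S'(u(z)+\xi_j)}{S'(\xi_j)}\,\p_0\lambda_j
\end{equation}
of \cite{AZ,ATZ1}. The remaining case is $\xi_j=\frac12$ modulo $\Gamma$, where \eqref{hydro} forces $\p_0\lambda_j=0$.

\subsection{The one-variable case}

The functional relation of \cite{AZ} can be solved at each $\tau$ separately, so no regularity of the driving function is involved.

\begin{corollary}\label{cor}
Let the coefficients of $u(z)$ be differentiable functions of $\tau$, and let $\log R=f_{00}$. The relation
\[
\frac{dS(u(z_1))}{d\tau}\,\frac{dS(u(z_2))}{d\tau}=\frac{d\log R}{d\tau}\,\frac{dS(u(z_1)-u(z_2))}{d\tau}
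\]
holds at a given $\tau$ if and only if $4\pi i\,\p_\tau u(z)=-\zeta(u(z)+\xi)+\zeta(\xi)$ for some $\xi\notin\Gamma$.
\end{corollary}

\begin{proof}
Let $\ell(f)$ be the value of $\av f$ on $d/d\kappa$, so that $\ell(1)=1$. The L\"owner equation means that $\ell(f)=f(-\xi)$ for all $f\in\cA$. The relation means that
\[
\ell(\phi_0\psi)\,\ell(\phi_0\chi)=\ell(\phi_0^2)\,\ell(\psi\chi)\qquad(\psi,\chi\in\cB),
\]
which is true for an evaluation. Conversely, assume the relation.

If $\ell(\phi_0^2)\ne0$, the bilinear form $\ell(\psi\chi)$ has rank one. Its radical is an $\cA$-submodule of codimension one, and $\cA$ acts on the quotient by evaluation at some point $v$. Hence $\ell((f-f(v))\psi\chi)=0$ for all $f,\psi,\chi$, and $\ell(f)=f(v)$ by Lemma~\ref{l1}.

If $\ell(\phi_0^2)=0$, then $\ell$ vanishes on $\phi_0\cB$. This is the ideal of functions vanishing at $\frac12$, so $\ell(f)=f(\frac12)$.
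\end{proof}

The driving function $\xi\equiv\frac12$, for which \eqref{old} is meaningless, leads to the Painlev\'e VI equation in \cite{AZ}. In this case $df_{0a}=\av{\phi_0\phi_a}=0$, so the L\"owner equation is solved by
\[
\frac{\theta_1(u(z,\tau)|\tau)}{\theta_4(u(z,\tau)|\tau)}=y(z),
\]
with an arbitrary series $y=Rz^{-1}+\dots$ independent of $\tau$. For $y=z^{-1}$ we get $p^2=z^2+z^{-2}+V$. Then $F_{11}=-V/2$ and $F_{13}=\frac32(F_{11}^2-1)$, which gives the Hopf equation $\p_3V=-\frac32V\p_1V$, while $\p_0V=0$.

\section{Construction of all reductions and of their solutions}

We now work in the holomorphic setting, near an arbitrary point $\lambda_0$ of a consistent submanifold $M$. Theorem~\ref{th3} will show that every such $M$ is a reduction, so that the two notions coincide.

\subsection{First integrals}

A \emph{first integral} at $v_j$ is a holomorphic germ $W(u,\lambda)$ at $(v_j,\lambda_0)$ with non-zero differential such that $d_\lambda W+\Theta W'=0$. We normalize it by $W(v_j,\lambda_0)=0$. Put
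\[
Q_j(x,\mu)=x^{m_j+1}+\mu_{j1}x^{m_j-1}+\dots+\mu_{jm_j}.
\]

\begin{proposition}\label{p2}
A first integral $W_j$ exists at each $v_j$. It is unique up to $W_j\mapsto h(W_j)$ with an invertible germ $h$, and $W_j'/P_j$ is holomorphic and non-zero. We have
\begin{equation}\label{resW}
\av f=\sum_j\res_{W_j'=0}f\,\frac{d_\lambda W_j}{W_j'}\,dv,
\end{equation}
and the map
\begin{equation}\label{KS}
T_\lambda M\to\bigoplus_j\CC[v]/(P_j),\qquad X\mapsto(XW_j \bmod W_j')_j
\end{equation}
is an isomorphism. If $x_j(u)$ is a local coordinate with $W_j(u,\lambda_0)=x_j(u)^{m_j+1}$, then
\begin{equation}\label{normal}
W_j(u,\lambda)=Q_j(x_j(u,\lambda),\mu(\lambda)),\qquad x_j(u,\lambda_0)=x_j(u),\quad\mu(\lambda_0)=0,
\end{equation}
with holomorphic $x_j(u,\lambda)$ and $\mu(\lambda)$. The $N$ functions $\mu_{jk}$ are coordinates on $M$.
\end{proposition}

\begin{proof}
By \eqref{polar} and \eqref{flat}, the form $\varpi=P_j\,(du-\Theta)$ is holomorphic and integrable near $(v_j,\lambda_0)$. Its value at this point is $\beta_j(v_j)$, which is non-zero because the coefficients of $\beta_j$ are linearly independent. Thus $\varpi$ defines a \emph{non-singular} foliation, even at a multiple point of $\Delta_{\lambda_0}$.

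The Frobenius theorem gives $dW_j=g\varpi$ with $g\ne0$, together with the uniqueness statement. Hence $W_j'=gP_j$ and $d_\lambda W_j\equiv g\beta_j$ modulo $P_j$. Now \eqref{resW} and \eqref{KS} follow from Lemma~\ref{l2}.

By the versality theorem \cite[\S8]{AGV}, every holomorphic deformation of $x^{m_j+1}$ can be brought to the form \eqref{normal}. Then $d_\lambda W_j\equiv\sum_kx_j^{m_j-k}d\mu_{jk}$ modulo $W_j'$, so the $d\mu_{jk}$ are a coframe by \eqref{KS}.
\end{proof}

Let $\tau_0,\Gamma_0,\cE_0$ refer to $\lambda_0$. Let $G$ be the plane with small discs around the points $v_j+\Gamma_0$ removed. By \eqref{flat}, \eqref{per} and compactness of $G/\Gamma_0$, the system
\[
d_\lambda U=\Theta(U),\qquad U(y,\lambda_0)=y
\]
has a holomorphic solution for all $y\in G$ and all $\lambda$ near $\lambda_0$. By uniqueness of solutions, $U$ is injective in $y$ and satisfies
\begin{equation}\label{U}
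\begin{gathered}
U(0)=0,\qquad U(y+1)=U(y)+1,\qquad U(y+\tfrac{\tau_0}2)=U(y)+\tfrac{\tau}2,\\
u(z,\lambda)=U(u(z,\lambda_0),\lambda),\qquad W_j(U(y,\lambda),\lambda)=W_j(y,\lambda_0).
\end{gathered}
\end{equation}

\subsection{Classification by periodic germs}

There is a unique biholomorphic germ $\sigma_j$ that fixes $v_j$, preserves $W_j(\cdot,\lambda_0)$ and has $\sigma_j'(v_j)=e^{2\pi i/(m_j+1)}$. It is a rotation in the coordinate $x_j$, and it does not depend on the choice of $W_j$.

\begin{theorem}\label{th2}
Fix a point of $\cP$, with torus $\cE_0$. The map $M\mapsto\{(v_j,\sigma_j)\}$ is a bijection between
\begin{itemize}
\item[(i)] germs of $N$-dimensional consistent submanifolds (equivalently, of holomorphic $N$-variable reductions) at this point, and
\item[(ii)] finite sets of biholomorphic germs $\sigma_j$ fixing distinct points $v_j\in\cE_0\setminus\{0\}$, where $\sigma_j$ has order $m_j+1\ge2$, $\sigma_j'(v_j)=e^{2\pi i/(m_j+1)}$ and $\sum_jm_j=N$.
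\end{itemize}
\end{theorem}

\begin{proof}
\emph{The gluing.} Take data (ii). A germ of finite order is linearizable, so there are local coordinates $x_j$ in which the $\sigma_j$ are rotations. Choose $\rho>0$ such that the discs $|x_j|\le3\rho$ are disjoint and do not contain $0$. For small $\mu\in\CC^N$, the equation
\begin{equation}\label{glue}
Q_j(x,\mu)=x_j^{m_j+1}
\end{equation}
has a unique solution $x$ close to $x_j$ on the annulus $\rho\le|x_j|\le3\rho$. Remove the discs $|x_j|\le\rho$ from $\cE_0$. By means of \eqref{glue}, attach along $\rho<|x_j|<2\rho$ the domain of the $x$-plane bounded by the image of the circle $|x_j|=2\rho$.

This gives a holomorphic family of tori $\cE(\mu)$ with a marked point $0$ and a basis of cycles, and $\cE(0)=\cE_0$. The normalized holomorphic differential depends holomorphically on $\mu$. Its integral from the marked point is a coordinate $u$ that identifies $\cE(\mu)$ with $\CC/(\ZZ+\frac12\tau(\mu)\ZZ)$. Let $U(y,\mu)$ be the $u$-coordinate of a point $y$ of the retained part of $\cE_0$. Put $u(z,\mu)=U(u_0(z),\mu)$, where $u_0(z)$ belongs to the fixed point of $\cP$.

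\emph{Surjectivity.} Let $W_j(u,\mu)$ be the function $Q_j(x,\mu)$ on the $j$-th attached disc, and define $\tilde\Theta$ on the retained part by $d_\mu U=\tilde\Theta(U)$. By \eqref{glue}, $W_j(U(y,\mu),\mu)$ does not depend on $\mu$. Hence $\tilde\Theta$ continues to the $j$-th disc as $-d_\mu W_j/W_j'$. It clearly satisfies \eqref{per}.

Denote by $[f]$ the right-hand side of \eqref{resW} for these $W_j$. The difference $\tilde\Theta(u)-[K(u,\cdot)]$ is entire in $u$. It has period $1$ and changes by a constant under $u\mapsto u+\frac\tau2$, so it is constant. It vanishes at $u=0$, so it is zero. Comparing the increments under $u\mapsto u+\frac\tau2$ gives $d\kappa=[1]$, and we also have $du(z)=[K(u(z),\cdot)]$. Therefore $\av f=[f]$ for all $f\in\cA$.

Since $d_\mu W_j\equiv\sum_kx^{m_j-k}d\mu_{jk}$ modulo $W_j'$, the map $f\mapsto[f]$ is onto the cotangent space. Its kernel is the ideal of functions vanishing on the zero divisor of the $W_j'$. So the family is a consistent submanifold, the $W_j$ are its first integrals, and its invariants are the given $\sigma_j$.

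\emph{Injectivity.} Let $M$ have the invariants $\sigma_j$. The function $W_j(\cdot,\lambda_0)$ is $\sigma_j$-invariant and has a zero of order $m_j+1$. Hence it is an invertible function of $x_j^{m_j+1}$, and we may choose $W_j$ so that $W_j(\cdot,\lambda_0)=x_j^{m_j+1}$.

The torus at $\lambda$ is covered by the image of $U(\cdot,\lambda)$ and by discs with the coordinates $x_j(\cdot,\lambda)$ of \eqref{normal}. By the last relation in \eqref{U}, the transition maps are \eqref{glue} with $\mu=\mu(\lambda)$. By the other relations in \eqref{U}, the marked point, the cycles and the series $u(z)$ are those of $\cE(\mu(\lambda))$. Since $\mu$ is a coordinate system, $M$ coincides with the glued family.
\end{proof}

Two remarks follow from the theorem.
\begin{itemize}
\item[a)] The case where all $m_j=1$ gives the general holomorphic solution of \eqref{Low}, \eqref{GT} with $\p_{\lambda_j}\tau\neq0$. It is parametrized by a base point and $N$ arbitrary germs of involutions, and the critical values of the $W_j$ are Riemann invariants.
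\item[b)] All multiplicities $m_j$ occur. If some $m_j>1$, then $T_{\lambda_0}M$ is not spanned by evaluation functionals, so \eqref{Low} cannot hold at $\lambda_0$ in any coordinates. The restriction to a dense open set in Theorem~\ref{th1} is therefore necessary.
\end{itemize}

\subsection{The general solution of the reduced equations}

Fix first integrals $W_j$. Let $Y_j^0$ be holomorphic germs at $v_j$ with $(Y_j^0)'(v_j)\ne0$, and let $C_j$ be small positively oriented circles around the $v_j$. For $v$ near any of the $v_j$, put
\begin{equation}\label{Psi}
\Psi(v;\bt,\lambda)=\sum_at_a\phi_a(v)+\sum_k\frac1{2\pi i}\oint_{C_k}S'(U(y,\lambda)-v)\,Y_k^0(y)\,W_k'(y,\lambda_0)\,dy .
\end{equation}
The germ of $\Psi$ does not depend on the radii. The hierarchy is invariant under shifts of the times, so we take $\bt=0$ as the initial point.

\begin{theorem}\label{th3}
Let $M$ be consistent and let $\lambda_0\in M$ be any point. The hodograph condition
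\begin{equation}\label{hod}
\Psi(\cdot\,;\bt,\lambda)\ \text{ vanishes on the divisor }\Delta_\lambda
\end{equation}
determines a unique germ $\lambda(\bt)$ with $\lambda(0)=\lambda_0$. It is a solution of rank $N$, and with $Y_j=\Psi/W_j'$ we have
\begin{equation}\label{third}
\p_a\p_b\p_cF=-\sum_j\res_{W_j'=0}\frac{\phi_a\phi_b\phi_c}{W_j'\,Y_j'}\,dv .
\end{equation}
Every solution in $M$ with $\lambda(0)=\lambda_0$ and rank $N$ at $\bt=0$ is obtained in this way. Two sets of data give the same solution if and only if their germs $Y_j^0$ differ by functions of $W_j(\cdot,\lambda_0)$.
\end{theorem}

\begin{proof}
Let $v\notin\Delta_\lambda$ be close to some $v_j$. Let $U$ stand either for $U(y,\lambda)$ with $y\in C_k$ or for $u(z,\lambda)$. In both cases $d_\lambda U=\Theta(U)$, so \eqref{key} gives
\begin{equation}\label{T0}
d_\lambda S(v-U)+\Theta(v)S'(v-U)=\av{S'(\cdot-v)\,S'(\cdot-U)}.
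\end{equation}
Differentiate in $v$ and take the superposition \eqref{Psi}. At fixed $\bt$ we obtain
\begin{equation}\label{T}
d_\lambda\Psi+(\Theta\Psi)'=-\av{S''(\cdot-v)\,\Psi}.
\end{equation}

\emph{The hodograph condition defines a solution.} Weierstrass division near $v_j$ gives $\Psi=Y_jW_j'+Z_j$, where $Z_j$ is a polynomial in $v$ of degree less than $m_j$. Condition \eqref{hod} is the system of $N$ equations $Z_j=0$. By Cauchy's formula it holds at $(0,\lambda_0)$, with $Y_j=Y_j^0$.

Wherever \eqref{hod} holds, the right-hand side of \eqref{T} vanishes. Since $\Theta W_j'=-d_\lambda W_j$, we get there
\begin{equation}\label{dPsi}
d_\lambda\Psi=(Y_j\,d_\lambda W_j)',\qquad\text{hence}\qquad d_\lambda Z_j\equiv Y_j'\,d_\lambda W_j\pmod{W_j'}.
\end{equation}
By \eqref{KS} and $Y_j'\ne0$, the Jacobian of the system with respect to $\lambda$ is invertible. The implicit function theorem gives $\lambda(\bt)$. It applies whenever $\sum t_a\phi_a$ is uniformly small on fixed neighbourhoods of the points $(v_j,\lambda_0)$, which is an open condition on $\bt$.

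Differentiate $\Psi=Y_jW_j'$ with respect to $t_a$ along $\lambda(\bt)$. By \eqref{dPsi}, $\phi_a+(Y_j\p_aW_j)'=\p_a(Y_jW_j')$, that is,
\begin{equation}\label{string}
W_j'\,\p_aY_j-Y_j'\,\p_aW_j=\phi_a .
\end{equation}
Thus $\p_cW_j\equiv-\phi_c/Y_j'$ modulo $W_j'$. By Lemma~\ref{l1} and \eqref{resW}, $\p_cf_{ab}$ equals the right-hand side of \eqref{third}. This is symmetric, so $\lambda(\bt)$ is a solution. Its rank is $N$ because elements of $\cB$ have arbitrary jets at the $v_j$.

\emph{Every solution of rank $N$ satisfies \eqref{string}.} Take such a solution and restrict it to the first $n$ times, with $n$ so large that the rank is still $N$. Fix $j$ and regard $W=W_j$ as a function of $(v,\bt)$ near $(v_j,0)$. By \eqref{KS}, $dW\ne0$. Define $\Omega_a$ by $S(v-u(z))=\sum_a\epsilon_a(z)\Omega_a(v)$, so that $\Omega_a'=\phi_a$. Off the divisor, \eqref{T0} gives
\[
d\Omega_a=\phi_a\,\frac{dW}{W'}+\av{S'(\cdot-v)\,\phi_a}.
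\]
In the last term we may replace $S'(\cdot-v)$ by an element $\psi\in\cB$ that agrees with it on $\Delta_\lambda$. In the notation of the proof of Proposition~\ref{p1}, this term becomes $\sum_b\ell_{\phi_b}(\psi\phi_a)\,dt_b$, and its coefficients are symmetric in $a,b$.

Hence the closed holomorphic form $\Xi=\sum_ad\Omega_a\wedge dt_a$ satisfies $dW\wedge\Xi=0$, off the divisor and then everywhere. Taking $W$ as one of the coordinates and using the Poincar\'e lemma in the others, we find a holomorphic $Y_j$ with $\Xi=dW\wedge dY_j$. The coefficient of $dv\wedge dt_a$ in this equality is \eqref{string}.

The difference $H$ of two solutions of \eqref{string} satisfies $dH\wedge dW=0$, so it is a function of $W$. In particular, $Y_j^0=Y_j(\cdot,0)$ can be taken independent of $n$. At $(v_j,0)$ equation \eqref{string} reads $-Y_j'\p_aW_j=\phi_a$, and some $\phi_a(v_j)$ is non-zero. Therefore $(Y_j^0)'(v_j)\ne0$.

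\emph{Equation \eqref{string} implies \eqref{hod}.} Write $U_\bt=U(\cdot,\lambda(\bt))$. Since $\Theta W_k'=-d_\lambda W_k$, equation \eqref{string} says that near $C_k$
\[
\p_a\,U_\bt^*(Y_kW_k'\,dv)=U_\bt^*(\phi_a\,dv).
\]
Integrating along the segment from $0$ to $\bt$, we get
\[
U_\bt^*(Y_kW_k'\,dv)=Y_k^0(y)W_k'(y,\lambda_0)\,dy+\eta,\qquad
\eta=\sum_at_a\int_0^1U_{s\bt}^*(\phi_a\,dv)\,ds,
\]
where $\phi_a$ under the integral is taken at $\lambda(s\bt)$. The form $\eta$ is the same for all $k$ and is meromorphic on $G$, with poles only in $\Gamma_0$. By Cauchy's formula, for $v$ near $v_j$,
\[
Y_jW_j'(v)=\sum_k\frac1{2\pi i}\oint_{C_k}S'(U_\bt(y)-v)\;U_\bt^*(Y_kW_k'\,dv).
\]
The terms with $Y_k^0$ give the integrals in \eqref{Psi}. The form $S'(U_\bt(y)-v)\,\eta$ is $\Gamma_0$-periodic, and outside the circles its only pole on $\cE_0$ is $y=0$. So the contribution of $\eta$ is $\res_{y=0}S'(v-U_\bt(y))\,\eta$.

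To compute it, note that at any point of $\cP$ the residue theorem on $\cE$ gives $\res_{y=0}S'(v-y)\phi_a(y)\,dy=\phi_a(v)$. Substituting $y=u(z)$ and using the linear independence of the $\phi_b$, we get
\begin{equation}\label{dual}
\res_{z=\infty}\epsilon_b(z)\,\phi_a(u(z))\,du(z)=\delta_{ab}.
\end{equation}
Now substitute $y=u(z,\lambda_0)$ in the contribution of $\eta$. By \eqref{U} and \eqref{dual} it equals $\sum_at_a\phi_a(v)$. Thus $\Psi=Y_jW_j'$ near each $v_j$, which is \eqref{hod}.

The last assertion of the theorem follows, since for a given $\lambda(\bt)$ the solutions of \eqref{string} are exactly the functions $Y_j+h(W_j)$.
\end{proof}

\section{Two extensions}

\subsection{The singular curve}\label{degen}

It remains to treat solutions of \eqref{H1}, \eqref{H2} with $V=-2\varepsilon R^2$, $\varepsilon=\pm1$, on an open set. Put $y(z)=z^{-1}e^{\p_0\nabla(z)F}$. Then $p=R(y^{-1}-\varepsilon y)$, and \eqref{H1} becomes
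\[
(z_1^{-1}-z_2^{-1})e^{\nabla(z_1)\nabla(z_2)F}=\frac{y(z_1)-y(z_2)}{1-\varepsilon y(z_1)y(z_2)}
=\frac{\tanh(u(z_1)-u(z_2))}{\sqrt\varepsilon},
\]
where $\tanh u=\sqrt\varepsilon\,y$. As coordinates on the phase space we take the coefficients of $r(z)=\coth2u(z)$. Define polynomials $\psi_a$ of degree $a$ by
\[
\frac1{(r(z)-s)\sinh2u(z)}=\sum_a\epsilon_a(z)\psi_a(s),\qquad\psi_0=1.
\]

\begin{proposition}\label{p3}
In either setting, near every point of a dense open subset of such an $N$-variable reduction there are coordinates $\lambda_j$ and distinct regular functions $s_j$ such that
\[
\p_{\lambda_j}r(z)=-\frac{r(z)^2-1}{r(z)-s_j}\,\p_{\lambda_j}\log R .
\]
Its solutions satisfy $\p_a\lambda_j=\psi_a(s_j)\,\p_0\lambda_j$.
\end{proposition}

These are the symmetric radial L\"owner equations of Takebe and Zabrodin \cite{TZ}, written for $r$.

\begin{proof}
Define $\av\cdot$ on $\CC[s]$ by $dr(z)=\av{(r(z)^2-1)/(r(z)-s)}$. Then $du=-\frac12\av{(r-s)^{-1}}$. The identity
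\[
\coth2u_2-\coth2u_1=\frac{\sinh(2u_1-2u_2)}{\sinh2u_1\,\sinh2u_2}
\]
gives $df_{ab}=-\av{\psi_a\psi_b}$, and in particular $d\log R=-\av1$. Proposition~\ref{p1} therefore holds with $\cA=\cB=\CC[s]$. Lemma~\ref{l2} holds with $\Delta_\lambda$ the zero divisor of the monic generator of $I_\lambda$. The rational function $\Theta(r)=(r^2-1)\av{(r-s)^{-1}}$ satisfies \eqref{flat}.

On a dense open set the multiplicities are locally constant, and each point $s_j$ of the divisor either differs from $\pm1$ or is locally equal to $\pm1$. In the first case the argument after \eqref{Laurent} applies unchanged. In the second case put $q=r\mp1$. Then $\Theta=\sum_{k\ge1-m}\alpha_kq^k$ with linearly independent $\alpha_{1-m},\dots,\alpha_0$. For $m\ge2$ the coefficient of $q^{2-2m}$ in \eqref{Laurent} gives $\alpha_{1-m}\wedge\alpha_{2-m}=0$, which is impossible. For $m=1$ the constant term gives $d\alpha_0+\alpha_0\wedge\alpha_1=0$, and $\alpha_0$ is a non-zero multiple of $\beta_j$. In both cases $m=1$ and $\beta_j\wedge d\beta_j=0$, and the proof ends as for Theorem~\ref{th1}.
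\end{proof}

The set where $V^2\ne4R^4$, together with the interior of its complement, is open and dense. Hence Theorem~\ref{th1} and Proposition~\ref{p3} describe every solution of \eqref{H1}, \eqref{H2} of finite rank on a dense open set.

\subsection{The multi-component hierarchy}

Savchenko and Zabrodin \cite{SZ} write the multi-component dDKP hierarchy, which includes the Pfaff--Toda hierarchy, as
\[
\pm(z_1^{-1}-z_2^{-1})^{\delta_{\alpha\beta}}e^{\nabla_\alpha(z_1)\nabla_\beta(z_2)F}
=e^{S(u_\alpha(z_1)-u_\beta(z_2))},\qquad u_\alpha(z)=\eta_\alpha+\sum_{k\ge1}c_{\alpha k}z^{-k}.
\]
The signs are constant, and $\nabla_\alpha$ involves the times $t_{\alpha k}$, $k\ge0$. A common shift makes $\eta_1=0$. Since the exponentials are finite and non-zero, the $\eta_\alpha$ are distinct modulo $\Gamma$ and $c_{\alpha1}\ne0$.

Theorems~\ref{th1}--\ref{th3} hold for this hierarchy, with \eqref{Low} valid for every $u_\alpha$ and with the points $v_j$ different from all $\eta_\alpha$. The proofs need only the following changes.

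Allow poles at all $\eta_\alpha$ in $\cA$ and $\cB$. Comparing principal parts shows that $1$ and the coefficients of the series $K(u_\alpha(z),v)$, with the zero function $K(\eta_1,v)$ omitted, are a basis of $\cA$. Likewise the coefficients $\phi_{\alpha k}$ of $S'(v-u_\alpha(z))$ are a basis of $\cB$. Impose \eqref{def} for each $u_\alpha$, and read the index $a$ as a pair $(\alpha,k)$. In the proof of Lemma~\ref{l2}, use a function with high poles at all $\eta_\alpha$. In the proof of Theorem~\ref{th3}, replace the residue at $0$ by the sum of the residues at the $\eta_\alpha$.

\section{Concluding remarks}

The relation between reductions and L\"owner equations rests on two facts. The symmetry of the third derivatives of $F$ turns the conormal space of a reduction into an ideal of functions on the curve. The flatness condition \eqref{flat} then prevents the zeros of this ideal from staying multiple on an open set.

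Theorems~\ref{th2} and \ref{th3} are local and holomorphic. For real $C^\infty$ data and for singular curves we have proved only the statements on a dense open set. We have not found normal forms at points where the curve degenerates along a solution. Nor does Theorem~\ref{th3} describe a solution at a point where its rank drops.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\subsection*{Theta-functions}

Our conventions are those of \cite{AZ}. We use the heat equation $\p_\kappa\theta_a=\theta_a''$ and the fact that $\theta_1(u|\tau)\theta_4(u|\tau)$ is a $u$-independent multiple of $\theta_1(u|\frac\tau2)$. Thus
\[
S'=\frac{\theta_1'}{\theta_1}-\frac{\theta_4'}{\theta_4},\qquad \zeta=\frac{\theta_1'}{\theta_1}+\frac{\theta_4'}{\theta_4}.
\]
Both functions are odd and have period $1$. Their poles are simple and lie in $\Gamma$, and both equal $u^{-1}+O(u)$ at $0$. Further,
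\[
S'(u+\tfrac\tau2)=-S'(u),\qquad\zeta(u+\tfrac\tau2)=\zeta(u)-2\pi i.
\]
Modulo $\Gamma$, the only zero of $S'$ is a simple zero at $\frac12$.

\subsection*{Proof of identity (\ref{key})}

Both sides are $\Gamma$-periodic in $v$. They have simple poles at $v=u_1$ and $v=u_2$, with the same residues $\pm S'(u_1-u_2)$. It therefore suffices to compare the constant terms at $v=u_1$, that is, to check that $\p_\kappa S=S''+\zeta S'$. By the heat equation,
\[
\p_\kappa S=\frac{\theta_1''}{\theta_1}-\frac{\theta_4''}{\theta_4}
=S''+\Bigl(\frac{\theta_1'}{\theta_1}\Bigr)^2-\Bigl(\frac{\theta_4'}{\theta_4}\Bigr)^2=S''+\zeta S'.
\]

\subsection*{Proof of Lemma \ref{l2}}

By \eqref{span}, every $f\in I_{\lambda_0}$ extends to a regular family $f_\lambda\in I_\lambda$. Given $x\in\cE_0\setminus\{0\}$, choose $f$ whose order of vanishing at $x$ equals the multiplicity of $x$ in $\Delta_{\lambda_0}$. Near $x$, the divisor $\Delta_\lambda$ is bounded above by the zero divisor of $f_\lambda$. For $\lambda$ close to $\lambda_0$, the latter has degree equal to that multiplicity.

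Next choose $f$ whose pole at $0$ has higher order than the poles of all $h_k$. Then $f_\lambda$ has a pole of constant order, so it has no zeros in a fixed punctured neighbourhood of $0$.

Since the torus is compact and $\deg\Delta_\lambda=N=\sum m_j$, all the upper bounds are equalities. So $P_j$ is the monic polynomial whose roots are the zeros of the corresponding $f_\lambda$ near $v_j$. Its coefficients are regular in $\lambda$, because the power sums of its roots are contour integrals of $v^kf_\lambda'/f_\lambda$.

Finally, $\av\cdot$ is a regular family of isomorphisms from $\cA/I_\lambda=\bigoplus_j\CC[v]/(P_j)$ to the cotangent space. The pairing $(f,g)\mapsto\res fg\,dv/P_j$ on $\CC[v]/(P_j)$ is non-degenerate. This gives \eqref{resform} with regular $\beta_j$ whose coefficients form a coframe.

\end{document}
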